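\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\sL{\mathscr{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\frH{\mathfrak{H}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Arbitrarily degenerate measurable coefficients]{Maximal $L_p$ regularity for nondivergence form equations with arbitrarily degenerate measurable coefficients}
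\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted maximal $L_p$ regularity, for every $1<p<\infty$, for the equation $u_t-a(t,x)\Delta u=f$ in an arbitrary domain. The coefficient is merely measurable in all variables and may degenerate or blow up at the boundary in any manner. The weights are products of powers of two adjoint supersolutions, the range of the powers is optimal, and the constant is independent of the coefficient, the domain, and the dimension. For operators in the half space with leading coefficients $x_d^2a_{ij}(t,x_d)$, all merely measurable, we characterize the exponents $p$ for which each individual operator is invertible in the usual weighted Sobolev spaces. We also prove estimates free of ellipticity constants for several classes of elliptic equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about $L_p$ estimates for degenerate equations whose coefficients have no regularity in time or in space. We consider two parabolic problems and some elliptic counterparts. The first problem is
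\begin{equation}\label{eq1}
u_t-a(t,x)\cA u=f\quad\text{in }(0,T)\times\Omega.
\end{equation}
Here $\Omega\subset\bR^d$ is any domain, $\cA$ is the Laplacian or another symmetric elliptic operator independent of $t$, and $a$ is a positive measurable function. The second problem is
\begin{equation}\label{eq2}
u_t-x_d^2a_{ij}D_{ij}u+x_db_iD_iu+cu+\lambda u=f\quad\text{in }\bR\times\bR^d_+,
\end{equation}
where $\bR^d_+=\{x_d>0\}$ and the coefficients are measurable functions with
\begin{equation}\label{ell}
a_{ij}=a_{ji},\qquad \nu|\xi|^2\le a_{ij}\xi_i\xi_j,\qquad |a_{ij}|\le\nu^{-1},\qquad |b_i|,|c|\le K.
\end{equation}

Dong and Ryu \cite{DR} solved \eqref{eq2} in Sobolev spaces with power weights, for all $p\in(1,\infty)$. They allow $a_{ij}$ to be measurable in $(t,x_d)$, with one exception: $a_{dd}$ may be rough in only one of these two variables. This excludes the Black--Scholes equation with a volatility that is rough in both time and price. The obstruction is already present for $u_t-a(t,x)u_{xx}=f$ with $\nu\le a\le\nu^{-1}$. Krylov \cite{K16} found counterexamples to $W^{1,2}_p$ well-posedness for $p\notin[3/2,3]$. Dong and Li \cite{DL} proved that the estimate holds when $|p-2|$ is less than a small multiple of $\nu$, and that it can fail at $p=2/(1\pm\nu)$. Every $p\ne2$ therefore has a counterexample.

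Those results concern the worst coefficient in an ellipticity class. We ask two different questions. Is there an $L_p$ theory which holds for \emph{every} $p$ and \emph{every} measurable coefficient, however degenerate? And for a \emph{given} operator \eqref{eq2}, what decides whether the usual estimate holds?

Three known estimates suggest an answer to the first question. Let $\cA=\Delta$ and consider
\begin{equation}\label{model}
\int\big(|u_t|^p+|a\Delta u|^p\big)\,\frac{W}{a}\,dx\,dt\le N\int|f|^p\,\frac{W}{a}\,dx\,dt,
\end{equation}
with $N$ independent of $a$. If $p=2$, this holds with $W=1$ for all $a$, by integration by parts. If $a=a(x)$, it holds with $W=1$ for all $p$, by a theorem of Lamberton \cite{La}. If $a=a(t)$, it holds with $W=a^{2-p}$ for all $p$; see I.~Kim and K.-H.~Kim \cite{KiKi}. In the last two cases $W$ is the power $2-p$ of a solution of $\pm(\psi/a)_t=\Delta\psi$.

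\medskip\noindent\textbf{Estimates for all $p$.} Theorem \ref{thmA} shows that \eqref{model} holds for all $a(t,x)$ and all $p\in(1,\infty)$ with
\[
W=\psi^s\phi^{2-p-s},\qquad (2-p)_+\le s<1,
\]
where $\phi$ and $\psi$ are any positive functions such that
\[
(\phi/a)_t-\Delta\phi\ge0,\qquad -(\psi/a)_t-\Delta\psi\ge0.
\]
Such functions always exist, and $N$ depends only on $p$ and $s$. The range of $s$ cannot be enlarged. For $a=x_d^2$, power functions $\phi$ and $\psi$ produce exactly the optimal interval of weights found in \cite{DR}.

\medskip\noindent\textbf{A criterion for the usual spaces.} Let all $a_{ij}$ in \eqref{eq2} be measurable functions of $(t,x_d)$. We attach to $a_{dd}$ two weights in the plane, and their reverse H\"older exponents define numbers $p_-<2<p_+$. Theorem \ref{thmB} states that \eqref{eq2} is well posed for large $\lambda$ if and only if $p_-<p<p_+$.

\medskip
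The proof of Theorem \ref{thmA} uses no cylinders, doubling property, or kernel bounds. We obtain a weak type $(1,1)$ inequality for the measure $\psi^2a^{-1}dx\,dt$ by decomposing $f$ with an obstacle problem whose threshold is proportional to $\psi$. The range $p>2$ follows because the adjoint of $f\mapsto u_t$ is the same operator with time reversed. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is not ours. It was used for Riesz transforms by Ouyang, Spector, and Stockdale \cite{OSS}, and the underlying $L_1$ inequality goes back to Brezis and Strauss \cite{BS}.

We turn to other related work. The degeneracy $x_d^\alpha$ with $\alpha<2$ is treated in \cite{DPT}. Fang and Phan \cite{FP} prove $W^{2,\varepsilon}$ estimates for leading coefficients $\omega(x)a_{ij}(t,x)$. The case $p=2$ of \eqref{model} is the basis of the duality lemma of Pierre and Schmitt \cite{PS}, which was extended in \cite{CDF} to a range of $p$ depending on the ellipticity. Seo \cite{Se} used superharmonic weights for the heat equation in domains satisfying Hardy's inequality. Weights built from a solution also appear in the study of Beltrami operators by Astala, Iwaniec, and Saksman \cite{AIS}. The proof of Theorem \ref{thmB} combines the $L_2$ theory of D.~Kim and Krylov \cite{KK}, the real variable method of Shen \cite{Sh}, and the comparison of adjoint solutions, which originates with Bauman \cite{Ba} and Escauriaza \cite{E}. To our knowledge, no earlier result gives \eqref{model} for all $p$ when $a$ is merely measurable in both $t$ and $x$, even if $d=1$ and the equation is uniformly parabolic.

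Section \ref{sec2} contains the statements. The parabolic estimates are proved in Section \ref{sec3} and the elliptic ones in Section \ref{sec4}. Section \ref{sec5} shows that the ranges of $s$ and $p$ are optimal. In Section \ref{sec6} we apply Theorem \ref{thmA} to coefficients which vanish in the interior.

\section{Main results}\label{sec2}

\subsection{Notation and function spaces}
Repeated indices are summed, and $N$ denotes constants which may change from line to line. The space $W^{1,2}_p$ consists of the functions with $u,Du,D^2u,u_t\in L_p$. For a measure $\mu$ and a weight $W$, we write $L_p(W\mu)$ for the $L_p$ space of the measure $W\,d\mu$. Matrices carry the Hilbert--Schmidt norm. We put
\[
Q_r(t,x)=(t-r^2,t+r^2)\times\prod_i(x_i-r,x_i+r),\qquad (g)_{q,Q}=\Big(\frac1{|Q|}\int_Q|g|^q\Big)^{1/q}.
\]
Cylinders in the same formula are concentric unless we say otherwise. Following \cite{DR}, let
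\begin{gather*}
\bL_{p,\theta}=L_p(\bR\times\bR^d_+,\,x_d^{\theta-1}dx\,dt),\\
\frH^2_{p,\theta}=\{u:\ u,\ x_dDu,\ x_d^2D^2u,\ u_t\in\bL_{p,\theta}\}.
\end{gather*}

\subsection{Parabolic equations}
We begin with \eqref{eq1}. Let $0<T<\infty$.

\begin{assumption}\label{ass}
$(i)$ The operator $\cA$ is given by
\[
\cA u=\varrho^{-1}D_i(\varrho g_{ij}D_ju)-Vu,
\]
where $\varrho,g_{ij},V\in C^\infty(\Omega)$, $\varrho>0$, and $(g_{ij})$ is symmetric and positive definite. The form $\cE(u,v)=\int_\Omega(g_{ij}D_iuD_jv+Vuv)\varrho\,dx$ is nonnegative on $C_c^\infty(\Omega)$.

$(ii)$ The function $a>0$ is measurable, and $a$ and $1/a$ are bounded on $(0,T)\times\cO$ for every $\cO\Subset\Omega$.
\end{assumption}

These local bounds will not enter the estimates, and nothing is assumed near $\partial\Omega$ or at infinity. Set
\[
\sL^\pm=\pm\partial_t-a\cA,\qquad d\mu=a^{-1}\varrho\,dx\,dt.
\]

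\begin{definition}
Given an operator $\sL$ and a measure $\mu$ on an open set, an \emph{adjoint supersolution} is a locally square integrable function $\psi$ such that $\psi>0$ a.e. and
\begin{equation}\label{super}
\int\psi\,\sL\zeta\,d\mu\ge0\quad\text{for all }0\le\zeta\in C_c^\infty.
\end{equation}
On $(0,T)\times\Omega$ we require $\psi\in L_2((0,T)\times\cO)$ for all $\cO\Subset\Omega$.
\end{definition}

For $\sL^\pm$, condition \eqref{super} means $\mp(\psi/a)_t-\cA\psi\ge0$ in the sense of distributions.

\begin{theorem}\label{thmA}
Suppose that Assumption \ref{ass} holds.

$(i)$ Let $f\in L_2(\mu)$, and let $\cO_k\Subset\Omega$ be smooth domains increasing to $\Omega$. Equation \eqref{eq1} has a unique solution $u_k\in W^{1,2}_2((0,T)\times\cO_k)$ vanishing on the parabolic boundary. For every $\cO\Subset\Omega$, the $u_k$ converge weakly in $W^{1,2}_2((0,T)\times\cO)$ to a solution $u=Gf$ of \eqref{eq1} with $u(0,\cdot)=0$. The limit does not depend on the choice of $\cO_k$.

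$(ii)$ Both $\sL^+$ and $\sL^-$ have adjoint supersolutions.

$(iii)$ Let $\psi$ and $\phi$ be any adjoint supersolutions of $\sL^+$ and $\sL^-$, respectively. Let
\begin{equation}\label{range}
1<p<\infty,\qquad (2-p)_+\le s<1,\qquad W=\psi^s\phi^{2-p-s}.
\end{equation}
Then for $f\in L_2(\mu)\cap L_p(W\mu)$ and $u=Gf$,
\begin{equation}\label{mainA}
\|u_t\|_{L_p(W\mu)}+\|a\cA u\|_{L_p(W\mu)}\le\frac{Np}{1-s}\,\|f\|_{L_p(W\mu)},
\end{equation}
where $N$ is an absolute constant.
\end{theorem}

\begin{remark}\label{remA}
$(i)$ By density, the map $f\mapsto(u_t,a\cA u)$ extends to all of $L_p(W\mu)$. If $u\in W^{1,2}_2$ vanishes at $t=0$ and outside $(0,T)\times\cO$ for some $\cO\Subset\Omega$, then $u=G\sL^+u$. Thus \eqref{mainA} is also an a priori estimate. For $d\ge2$ it controls $\cA u$, and we make no claim about the full Hessian.

$(ii)$ Let $\Omega=\bR^d_+$, $\cA=\Delta-n_bx_d^{-1}D_d-n_cx_d^{-2}$, $\varrho=x_d^{-n_b}$, and $a=x_d^2$. This is the model operator of \cite{DR}. Suppose that $z^2+(1+n_b)z-n_c=0$ has real roots $\alpha<\beta$. Then $\cA x_d^{-\gamma}\le0$ for $\gamma\in[\alpha,\beta]$, which also shows that $\cE\ge0$. Take $\phi=x_d^{-\gamma}$ and $\psi=x_d^{-\gamma'}$ with $\gamma,\gamma'\in[\alpha,\beta]$. Then $W\,d\mu=x_d^{\theta-1}dx\,dt$, where
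\[
\theta=(p+s-2)\gamma-s\gamma'+\alpha+\beta.
\]
These values fill the interval $[\alpha p+(1-s)(\beta-\alpha),\ \beta p-(1-s)(\beta-\alpha)]$. Letting $s\uparrow1$ gives the whole range $\alpha p<\theta<\beta p$ of \cite{DR}. The same $\phi$ and $\psi$ are admissible for every $a=a(x)$.
\end{remark}

We pass to \eqref{eq2}, with $a_{ij}=a_{ij}(t,x_d)$. Put $\bar a(t,y)=a_{dd}(t,e^y)$. By Lemma \ref{lemw} there are nonzero, nonnegative solutions $w,w^*\in L_{2,\mathrm{loc}}(\bR^2)$ of
\begin{equation}\label{weq}
w_t=(\bar aw)_{yy},\qquad -w^*_t=(\bar aw^*)_{yy},
\end{equation}
each of which satisfies
\begin{equation}\label{doub}
(w)_{2,Q_{2r}}\le N(\nu)\,(w)_{1,Q_r}\quad\text{for all cylinders }Q_r\subset\bR^2.
\end{equation}
Let $q(w)$ be the supremum of the finite $q$ for which there is an $N$ with
\begin{equation}\label{RH}
(w)_{q,Q_r}\le N\,(w)_{1,Q_r}\quad\text{for all cylinders with }r\le1.
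\end{equation}
By Gehring's lemma, \eqref{RH} holds exactly when $q<q(w)$, and $q(w)>2$. Define
\[
p_+=q(w)\in(2,\infty],\qquad p_-=q(w^*)'\in[1,2),
\]
where the prime denotes the H\"older conjugate.

\begin{theorem}\label{thmB}
Let $p\in(1,\infty)$ and $\theta\in\bR$. Suppose that \eqref{ell} holds and that the $a_{ij}$ are measurable functions of $(t,x_d)$. The following are equivalent.

$(a)$ There are $\lambda_0\ge1$ and $N$ such that, for all $\lambda\ge\lambda_0$ and $f\in\bL_{p,\theta}$, equation \eqref{eq2} has a unique solution $u\in\frH^2_{p,\theta}$, and
\begin{equation}\label{mainB}
\|u_t\|_{\bL_{p,\theta}}+\|x_d^2D^2u\|_{\bL_{p,\theta}}+\sqrt\lambda\|x_dDu\|_{\bL_{p,\theta}}+\lambda\|u\|_{\bL_{p,\theta}}\le N\|f\|_{\bL_{p,\theta}}.
\end{equation}

$(b)$ $p_-<p<p_+$.
\end{theorem}

\begin{remark}
$(i)$ The set of admissible $p$ is thus an open interval determined by $a_{dd}$ alone. It does not depend on $d$, on $\theta$, on the other coefficients, or on the choice of $w$ and $w^*$.

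$(ii)$ If $\bar a=a_1(t)a_2(y)$, we can take $w=w^*=1/a_2$, so that $(p_-,p_+)=(1,\infty)$. This accounts for both alternatives allowed in \cite{DR}. That paper also treats mixed norms and small mean oscillation in $(x_1,\dots,x_{d-1})$, which we do not pursue.

$(iii)$ If $a_{dd}$ is nondecreasing in $t$ and merely measurable in $x_d$, then $p_-=1$. Indeed, Lemma \ref{lemdom} with $m=1/\bar a$ and $z=e^{\lambda t}w^*$ shows that $w^*$ satisfies \eqref{RH} for every $q$. Likewise $p_+=\infty$ if $a_{dd}$ is nonincreasing in $t$.
\end{remark}

\subsection{Elliptic equations}
In the next theorem $u\in W^2_2$ has compact support in the domain of the operator, and $N$ is an absolute constant.

\begin{theorem}\label{thmC}
$(i)$ Let $\cA$ satisfy Assumption \ref{ass} $(i)$, and let $\Omega'\subset\bR^n$ be a domain. Let $a(y,x)>0$ be measurable, with $a$ and $1/a$ locally bounded in $\Omega'\times\Omega$. Put
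\[
\sL=-\Delta_y-a\cA,\qquad d\mu=a^{-1}\varrho\,dx\,dy.
\]
If $\phi,\psi$ are adjoint supersolutions of $\sL$ and \eqref{range} holds, then \eqref{mainA} holds with $f=\sL u$ and with $\Delta_yu$ in place of $u_t$.

$(ii)$ Let $\Omega\subset\bR^d$ be convex. Let $A=(a_{ij}(x))$ be measurable, symmetric, and positive definite, with $A$ and $A^{-1}$ locally bounded. Put
\[
\sL=-a_{ij}D_{ij},\qquad d\mu=(\det A)^{-1}dx.
\]
Suppose that either $d=2$, or $A=(D^2U)^{-1}$ for a smooth convex function $U$. Then for every adjoint supersolution $\psi$ and every $p\in(1,2]$,
\begin{equation}\label{mainC}
\|A^{1/2}D^2u\,A^{1/2}\|_{L_p(\psi^{2-p}\mu)}\le\frac N{p-1}\|\sL u\|_{L_p(\psi^{2-p}\mu)}.
\end{equation}
If $A=(D^2U)^{-1}$, one may take $\psi=1$.
\end{theorem}

\begin{remark}
The last case is the linearized Monge--Amp\`ere operator, with no bound on $\det D^2U$ and no modulus of continuity for it. The Hessian is measured in the metric $D^2U$. Estimates of the Euclidean Hessian, for continuous positive $\det D^2U$, are proved in \cite{GN}.
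\end{remark}

\section{Parabolic equations}\label{sec3}

\subsection{Arbitrary degeneracy}
The first two lemmas will also be used for elliptic equations, so we allow two settings.
\begin{itemize}
\item $\cQ=(0,T)\times\cO$ with $\cO$ bounded and smooth, and $\cW$ is the space of $W^{1,2}_2(\cQ)$ functions vanishing on the parabolic boundary.
\item $\cQ$ is a bounded smooth domain or a product of two such domains, and $\cW$ is the space of $W^2_2(\cQ)$ functions vanishing on $\partial\cQ$.
\end{itemize}
In both, $\cW\cap C^\infty(\overline\cQ)$ is dense in $\cW$, and $\cW$ embeds compactly in $L_2(\cQ)$. Let
\[
\sL=-A_{ij}D_{ij}+B_iD_i+C,
\]
with $\partial_t$ added in the first setting. The coefficients are bounded and measurable, and $(A_{ij})\ge0$. Let $\mu$ have a density between two positive constants, and let $\psi\in L_2(\cQ)$ be an adjoint supersolution. We use the convention $\sgn0=0$.

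\begin{lemma}\label{lemK}
For every $v\in\cW$, we have $\int_\cQ\psi\,\sgn(v)\,\sL v\,d\mu\ge0$.
\end{lemma}

\begin{proof}
In the parabolic setting, \eqref{super} also holds for smooth $\zeta\ge0$ which vanish only near the parabolic boundary. To see this, apply it to $\eta\zeta$, where $\eta(t)$ is a nonincreasing cutoff vanishing near $T$. Then use $\sL(\eta\zeta)\le\eta\sL\zeta$ and let $\eta\uparrow1$.

Let $\Phi$ be smooth, even, and convex, with $\Phi=0$ near $0$ and $\Phi'(r)=\sgn r$ for $|r|\ge\varepsilon$. Then $|r\Phi'(r)-\Phi(r)|\le\varepsilon$. For smooth $v\in\cW$, the function $\Phi(v)$ is an admissible test function, and
\[
\sL\Phi(v)=\Phi'(v)\sL v-\Phi''(v)A_{ij}D_ivD_jv+C\big(\Phi(v)-v\Phi'(v)\big).
\]
Hence
\[
\int\psi\,\Phi'(v)\sL v\,d\mu\ge-\varepsilon\int\psi|C|\,d\mu.
\]
Since $\Phi'$ is bounded and continuous and $\psi\in L_2$, this extends to all $v\in\cW$ by density. Now let $\varepsilon\downarrow0$.
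\end{proof}

The next lemma converts any $L_2$ estimate into $L_p$ estimates.

\begin{lemma}\label{lemE}
Suppose that $\sL:\cW\to L_2(\cQ)$ is invertible. Let $\cD u$ be a vector whose entries are linear combinations, with bounded coefficients, of $u$ and the derivatives occurring in the norm of $\cW$. Assume that
\begin{equation}\label{L2}
\|\cD u\|_{L_2(\mu)}\le\|\sL u\|_{L_2(\mu)}\quad\text{for all }u\in\cW.
\end{equation}
Then for $u\in\cW$, $\kappa>0$, and $1<p\le2$,
\begin{gather}
\int_{\{|\cD u|>\kappa\psi\}}\psi^2\,d\mu\le\frac2\kappa\int_\cQ|\sL u|\,\psi\,d\mu,\label{weak}\\
\|\cD u\|_{L_p(\psi^{2-p}\mu)}\le\frac N{p-1}\|\sL u\|_{L_p(\psi^{2-p}\mu)},\label{strong}
\end{gather}
where $N$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $f=\sL u$. For $n\ge1$, the map
\[
h\mapsto\sL^{-1}\big(f-\kappa\psi\tanh(nh)\big)
\]
is continuous on $L_2(\cQ)$, and its range lies in a ball of $\cW$ independent of $n$. By Schauder's theorem it has a fixed point $v_n$. Along a subsequence, $v_n\to v$ weakly in $\cW$ and almost everywhere, and $\kappa\psi\tanh(nv_n)\to g$ weakly in $L_2$. With $E=\{v\ne0\}$, we obtain
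\[
\sL v=f-g,\qquad |g|\le\kappa\psi,\qquad g=\kappa\psi\sgn v\ \text{ on }E.
\]
Lemma \ref{lemK} gives
\begin{equation}\label{Ebound}
\kappa\int_E\psi^2\,d\mu\le\int_E|f|\psi\,d\mu.
\end{equation}

The weak derivatives of a Sobolev function vanish a.e. on its zero set. Applying this to $v$ and then to $Dv$, we find that $\sL v=0$ and $\cD v=0$ a.e. outside $E$. Thus $g=f$ and $\cD u=\cD\sL^{-1}g$ there. In particular, \eqref{Ebound} implies $\int|g|\psi\,d\mu\le\int|f|\psi\,d\mu$. By Chebyshev's inequality and \eqref{L2},
\[
\int_{\{|\cD u|>\kappa\psi\}\setminus E}\psi^2\,d\mu\le\frac1{\kappa^2}\int g^2\,d\mu\le\frac1\kappa\int|g|\psi\,d\mu\le\frac1\kappa\int|f|\psi\,d\mu.
\]
Together with \eqref{Ebound}, this proves \eqref{weak}.

For the measure $\psi^2\mu$, the linear operator $F\mapsto\psi^{-1}\cD\sL^{-1}(\psi F)$ is a contraction in $L_2$ and has weak type $(1,1)$ with constant $2$. The Marcinkiewicz theorem gives \eqref{strong} for $p\le3/2$, and the Riesz--Thorin theorem gives it for $3/2<p\le2$.
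\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: the $L_2$ theory.} Let $\cQ=(0,T)\times\cO_k$ and $u\in\cW$. Expanding the square and integrating by parts,
\begin{equation}\label{energy}
\|\sL^+u\|_{L_2(\mu)}^2=\|u_t\|_{L_2(\mu)}^2+\|a\cA u\|_{L_2(\mu)}^2+\cE(u(T),u(T)),
\end{equation}
where the norms are taken over $\cQ$. The same identity holds for the coefficients $1-\tau+\tau a$, $\tau\in[0,1]$, with the corresponding measures. By elliptic regularity for $\cA$ and the method of continuity, $\sL^+:\cW\to L_2(\cQ)$ has a bounded inverse $G_k$.

Approximate $a$ a.e. by smooth functions with the same local bounds. By \eqref{energy}, the corresponding solutions converge to $G_kf$ in $\cW$. The classical maximum principle therefore shows that, for $f\ge0$, the function $G_kf$ is nonnegative and increases with the domain. By \eqref{energy} and interior elliptic regularity, $G_kf$ is bounded in $W^{1,2}_2((0,T)\times\cO)$ by $N(\cO)\|f\|_{L_2(\mu)}$ for large $k$. Writing $f=f_+-f_-$, we obtain $(i)$.

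\emph{Step 2: existence of the weights.} If $\varepsilon_k>0$ decrease fast enough, the functional
\[
\ell(f)=\sum_k\varepsilon_k\int_0^T\!\!\int_{\cO_k}Gf\,dx\,dt
\]
is bounded on $L_2(\mu)$. Hence $\ell(f)=\int f\psi\,d\mu$ for some $\psi\in L_2(\mu)$. If $f\ge0$ is nonzero, so is $Gf$, and $\ell(f)>0$. Thus $\psi>0$ a.e. Since $G\sL^+\zeta=\zeta$ for test functions $\zeta$, \eqref{super} holds. Reversing time completes the proof of $(ii)$.

\emph{Step 3: one weight.} Fix $k$, work on $\cQ$, and put $\cT f=(G_kf)_t$. By \eqref{energy} and Lemma \ref{lemE}, for $1<p_0\le2$,
\begin{equation}\label{end0}
\|\cT f\|_{L_{p_0}(\psi^{2-p_0}\mu)}\le\frac N{p_0-1}\|f\|_{L_{p_0}(\psi^{2-p_0}\mu)}.
\end{equation}
We compute the adjoint of $\cT$ in $L_2(\mu)$. Let $u=G_kf$, and let $z$ solve $\sL^-z=h$, with $z=0$ at $t=T$ and on the lateral boundary. Then
\[
\int(u_th+fz_t)\,d\mu=-\int(u_t\cA z+z_t\cA u)\varrho\,dx\,dt=\int_0^T\frac d{dt}\cE(u,z)\,dt=0.
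\]
Thus $\cT^*h=-z_t$. After reversing time, $\cT^*$ has the same form as $\cT$, so it satisfies \eqref{end0} with $\phi$ in place of $\psi$.

Let $p_1=p_0'$. Since $(2-p_0)/p_0+(2-p_1)/p_1=0$, the spaces $L_{p_0}(\phi^{2-p_0}\mu)$ and $L_{p_1}(\phi^{2-p_1}\mu)$ are dual under the pairing of $L_2(\mu)$. Consequently,
\begin{equation}\label{end1}
\|\cT f\|_{L_{p_1}(\phi^{2-p_1}\mu)}\le\frac N{p_0-1}\|f\|_{L_{p_1}(\phi^{2-p_1}\mu)}.
\end{equation}

\emph{Step 4: two weights.} Let \eqref{range} hold. The case $(p,s)=(2,0)$ is covered by \eqref{energy}. Otherwise put
\[
\delta=\frac{p+2s-2}p\in(0,1),\qquad\vartheta=\frac{p+s-2}{p+2s-2}\in[0,1],\qquad p_0=\frac2{1+\delta},\qquad p_1=\frac2{1-\delta}.
\]
Then $1/(p_0-1)\le p/(1-s)$, and
\[
\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1},\qquad W^{1/p}=(\psi^{2-p_0})^{(1-\vartheta)/p_0}(\phi^{2-p_1})^{\vartheta/p_1}.
\]
We interpolate between \eqref{end0} and \eqref{end1} with change of measure \cite{SW}. This gives
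\[
\|(G_kf)_t\|_{L_p(W\mu)}\le\frac{Np}{1-s}\|f\|_{L_p(W\mu)}
\]
for bounded $f$ supported where $\phi$ and $\psi$ lie between two positive constants. Truncation and Fatou's lemma extend the inequality to $f\in L_2(\mu)\cap L_p(W\mu)$.

For fixed $\cO\Subset\Omega$, the functional $h\mapsto\int_{(0,T)\times\cO}|h|^pW\,d\mu$ is convex and lower semicontinuous on $L_2$, hence weakly lower semicontinuous. Letting $k\to\infty$ and then $\cO\uparrow\Omega$ gives the bound for $u_t$. The bound for $a\cA u=u_t-f$ follows.
\end{proof}

\subsection{The half space}
We first construct the weights in \eqref{weq}.

\begin{lemma}\label{lemU}
Let $w\in L_2$ satisfy $w_t=(\bar aw)_{yy}$ in a neighborhood of $\overline{Q_{4r}}\subset\bR^2$. There is $U\in W^{1,2}_2(Q_{4r})$ such that $U_{yy}=w$, $U_t=\bar aw$, and
\[
\sup_{Q_{2r}}\big(r^{-2}|U|+r^{-1}|U_y|\big)+(w)_{2,Q_r}\le N(\nu)\,(w)_{1,Q_{4r}}.
\]
\end{lemma}

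\begin{proof}
We may take $r=1$. The equation gives a distribution $v$ with $v_y=w$ and $v_t=(\bar aw)_y$, and then a distribution $U$ with $U_y=v$ and $U_t=\bar aw$. Since $U_t,U_{yy}\in L_2$, we have $U\in W^{1,2}_2(Q_4)$. After subtracting an affine function of $y$, the parabolic Poincar\'e inequality bounds the $L_1(Q_4)$ norms of $U$ and $U_y$ by $N\|w\|_{L_1(Q_4)}$.

Now $v=U_y$ is a weak solution of $v_t=(\bar av_y)_y$. Local boundedness and Caccioppoli's inequality (see \cite{Li}) give the bounds for $U_y$ and $w$. The average of $U$ in $y$ is controlled in $W^1_1$ as a function of $t$, so $U$ is bounded as claimed.
\end{proof}

Global adjoint solutions with the doubling property were constructed by Escauriaza \cite{E}. We include a short proof of what we need, using a choice of scale in the manner of Fabes and Safonov \cite{FS}.

\begin{lemma}\label{lemw}
There are nonzero, nonnegative solutions of \eqref{weq} satisfying \eqref{doub}.
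\end{lemma}

\begin{proof}
By time reversal it is enough to find $w$. Suppose first that $\bar a$ is smooth with bounded derivatives. Let $Y$ solve $dY_t=\sqrt{2\bar a(t,Y_t)}\,dB_t$ with $Y_{-R^2}=0$. Its density $w_R$ satisfies the first equation in \eqref{weq} for $t>-R^2$. For $\tau<t$, the exponential martingale inequality gives
\begin{equation}\label{tail}
P\big(|Y_t-Y_\tau|\ge l\mid Y_\tau\big)\le2e^{-\nu l^2/(4(t-\tau))}.
\end{equation}

Fix $(t_0,y_0)\in Q_{R/4}(0,0)$ and put $I_r=(y_0-r,y_0+r)$. There is $\gamma=\gamma(\nu)>0$ such that, for $k\ge1$, $\rho\le r$, and $r^2\le t-\tau\le17r^2$,
\begin{equation}\label{lower}
P(Y_t\in I_{\rho/2}\mid Y_\tau)\ge N(k,\nu)^{-1}(\rho/r)^\gamma\quad\text{on }\{Y_\tau\in I_{kr}\}.
\end{equation}
Indeed, $h(\sigma,y)=P(Y_t\in I_{\rho/2}\mid Y_{t-\sigma}=y)$ solves a uniformly parabolic equation, and $h(\varepsilon\rho^2,y_0)\ge1/2$ for small $\varepsilon(\nu)$ by \eqref{tail}. The Harnack inequality \cite{KS} gives $h(\sigma,y_0)\le Nh(2\sigma,y_0)$. We iterate until $\sigma\in[r^2/4,r^2/2]$ and apply the Harnack inequality once more to obtain \eqref{lower}.

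Put $\pi(t,r)=P(Y_t\in I_r)$. Define $M(r)=\sup_{|t-t_0|\le r^2}\pi(t,r)$ for $r\le R/4$, and $M(r)=1$ for larger $r$. By \eqref{lower} with $\tau=-R^2$, we have $M(R/4)\ge N^{-1}$. Given $\rho\le R/4$, choose $r\in[\rho,R/4]$ at which $r^{-\gamma}M(r)$ is at least half of its supremum over that interval. Then
\[
M(kr)\le Nk^\gamma M(r)\quad\text{for all }k\ge1.
\]
Let $\tau=t_0-2r^2$. For $|t-t_0|\le r^2$ and a large integer $k=k(\nu)$, \eqref{tail} yields
\[
\pi(t,r)\le\pi(\tau,kr)+2\sum_{j\ge k}e^{-\nu(j-1)^2/12}M((j+1)r)\le\pi(\tau,kr)+\tfrac12M(r).
\]
Hence $\pi(\tau,kr)\ge M(r)/2$. By \eqref{lower} and the choice of $r$,
\[
M(\rho)\le2(\rho/r)^\gamma M(r)\le N\pi(t,\rho/2)\quad\text{for }|t-t_0|\le\rho^2.
\]
Integrating in $t$ gives $(w_R)_{1,Q_\rho}\le N(w_R)_{1,Q_{\rho/2}}$ for cylinders centered at $(t_0,y_0)$. With Lemma \ref{lemU}, this proves \eqref{doub} for $w_R$ on any fixed cylinder once $R$ is large.

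For general $\bar a$, take mollifications $\bar a_j\to\bar a$ and $R=j$, and normalize the densities to have integral one over $Q_1(0,0)$. They are bounded in $L_{2,\mathrm{loc}}$. Any weak limit point has the required properties.
\end{proof}

In the next two lemmas, $x=(x',y)\in\bR^{d-1}\times\bR$ and $Z=(t,x)$. We consider a uniformly parabolic operator
\[
\cL=\partial_t-\alpha_{ij}(t,y)D_{ij}\quad\text{in }\bR^{d+1},\qquad \alpha_{dd}=\bar a,
\]
with bounded, symmetric, measurable coefficients. By \cite{KK}, for every $\lambda>0$ the operator $\cL+\lambda:W^{1,2}_2\to L_2$ has an inverse $R_\lambda$, and
\begin{equation}\label{flat}
\|u_t\|_{L_p}+\|D^2u\|_{L_p}+\sqrt\lambda\|Du\|_{L_p}+\lambda\|u\|_{L_p}\le N\|(\cL+\lambda)u\|_{L_p}
\end{equation}
holds for $p=2$, with $N$ depending only on $d$ and the ellipticity. We record three consequences.

\smallskip
(A) Cutoff functions give the usual interior $W^{1,2}_2$ estimates. Moreover, for some small $\varepsilon>0$ depending also on $\lambda$, the operators $R_\lambda$, $DR_\lambda$, $D^2R_\lambda$, and $\partial_tR_\lambda$ are bounded on $L_2(e^{2\varepsilon|Z-Z_0|}dZ)$, uniformly in $Z_0$. For this, apply \eqref{flat} to $e^{\varepsilon h}u$, with $h$ a bounded smooth truncation of $(1+|Z-Z_0|^2)^{1/2}$, and absorb the lower-order terms.

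\smallskip
(B) Let $\cL^n$ and $R^n_\lambda$ correspond to mollified coefficients. Then
\[
R^n_\lambda f-R_\lambda f=R^n_\lambda(\cL-\cL^n)R_\lambda f\to0\quad\text{in }W^{1,2}_2.
\]
Hence the maximum principle applies to $R_\lambda f$. Away from the support of $f$, so does the Krylov--Safonov local maximum principle, and so does the Harnack inequality if $f\ge0$; see \cite{KS,Li}. The local maximum principle also applies to $D^2_{x'}R_\lambda f$, because $\cL^n$ commutes with $D_{x'}$.

\smallskip
(C) Let $\cP^\pm=\pm\partial_t-\bar aD_{yy}$ on $\bR^2$. Integration by parts gives
\begin{equation}\label{sym}
\int v_{yy}(\cP^++\lambda)u\,dy\,dt=\int u_{yy}(\cP^-+\lambda)v\,dy\,dt.
\end{equation}
Thus the operators $S^\pm_\lambda=D_{yy}(\cP^\pm+\lambda)^{-1}$ are adjoint to each other in $L_2(\bR^2)$.

\smallskip
The following lemma shows that one positive adjoint supersolution controls all local adjoint solutions.

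\begin{lemma}\label{lemdom}
Let $0<\lambda r^2\le1$, $Q_r=Q_r(t_0,x_0)$, and $Q_r^+=Q_r(t_0+20r^2,x_0)$. Let $0\le m\in L_{2,\mathrm{loc}}(\bR^{d+1})$ satisfy $\int m\cL\zeta\ge0$ for all $0\le\zeta\in C_c^\infty$. Let $z\in L_2(Q_{3r})$ satisfy $\int z(\cL+\lambda)\zeta=0$ for all $\zeta\in C_c^\infty(Q_{3r})$. Then
\[
(m)_{1,Q_r^+}\,|z|\le N\,(z)_{2,Q_{3r}}\,m\quad\text{a.e. in }Q_r,
\]
where $N$ depends only on $d$ and the ellipticity.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $(t_0,x_0)=0$. By mollification, both hypotheses extend to compactly supported test functions in $W^{1,2}_2$. Let $0\le\varphi\in C_c^\infty(Q_1)$ and $v=R_\lambda\varphi$. By (B) and comparison with exponential barriers, $v$ is nonnegative and bounded, vanishes for $t<-1$, and tends to zero uniformly as $|x|\to\infty$.

Test the equation for $z$ with $\chi v$, where $\chi\in C_c^\infty(Q_3)$ equals one on $Q_2$. The interior estimates give
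\[
\Big|\int z\varphi\Big|\le N\|z\|_{L_2(Q_3)}\big\||v|+|Dv|\big\|_{L_2(Q_3\setminus Q_2)}\le N\|z\|_{L_2(Q_3)}\sup_{Q_4\setminus Q_{3/2}}v.
\]
From any point of $Q_4\setminus Q_{3/2}$ with $t\ge-1$, the segment going forward in time stays away from $Q_1$. A chain of Harnack inequalities therefore bounds the last supremum by $N\inf_{Q_1^+}v$.

To estimate this infimum, put $\tilde v=e^{\lambda t}v$, so that $\cL\tilde v=e^{\lambda t}\varphi$. Let $\eta(t)$ be smooth and nonincreasing, with $\eta=1$ for $t\le18$, $\eta=0$ for $t\ge22$, and $\eta'\le-1/8$ on $(19,21)$. Take $\Phi$ as in Lemma \ref{lemK}. The function $\eta\Phi(\tilde v)$ is nonnegative and has compact support. It belongs to $W^{1,2}_2$, since $v\in W^{1,2}_2\cap L_\infty$ implies $Dv\in L_4$. Hence
\[
0\le\int m\,\cL\big(\eta\Phi(\tilde v)\big)\le\int me^{\lambda t}\varphi+\int m\eta'\Phi(\tilde v).
\]
Letting $\varepsilon\downarrow0$ in the definition of $\Phi$, we get $\int_{Q_1^+}mv\le N\int m\varphi$. Altogether,
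\[
(m)_{1,Q_1^+}\Big|\int z\varphi\Big|\le N\|z\|_{L_2(Q_3)}\int m\varphi.
\]
Since $\varphi\ge0$ is arbitrary, the pointwise bound follows.
\end{proof}

We shall use the following real variable theorem of Shen \cite{Sh}; see \cite[Theorem 3.14 and Section 5]{AM} for spaces of homogeneous type. Let $\cT$ be a bounded linear operator on $L_2(\bR^{d+1})$, and let $2<q\le\infty$. Suppose that
\begin{equation}\label{shen}
(\cT F)_{q,Q_r}\le N(\cT F)_{2,Q_{3r}}+N\sup_{R\ge r}(F)_{2,Q_R}
\end{equation}
for all cylinders $Q_r$ and all bounded, compactly supported $F$ vanishing on $Q_{8r}$. Then $\cT$ is bounded on $L_p$ for $2<p<q$.

\begin{lemma}\label{lemflat}
Let $p_-<p<p_+$ and $\lambda\ge1$. Then $\cL+\lambda:W^{1,2}_p\to L_p$ is invertible and \eqref{flat} holds. The constant depends only on $d$, $p$, the ellipticity, and $\bar a$.
\end{lemma}

\begin{proof}
The parabolic dilation which reduces $\lambda$ to $1$ preserves \eqref{doub} and \eqref{RH}, so we take $\lambda=1$. It is enough to prove
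\begin{equation}\label{R1}
\|R_1f\|_{W^{1,2}_p}\le N\|f\|_{L_p}\quad\text{for }f\in L_2\cap L_p.
\end{equation}
Indeed, this gives \eqref{flat} on $C_c^\infty$, hence on $W^{1,2}_p$, and it shows that the range is dense.

\emph{Case 1: $p_-<p<2$.} Choose $q\in(p',q(w^*))$. Let $\cT$ be the adjoint of one of $R_1$, $D_iR_1$, $D_{ij}R_1$, $\partial_tR_1$. If $F$ vanishes on $Q_{8r}$, then $z=\cT F$ satisfies $\int z(\cL+1)\zeta=0$ for all $\zeta\in C_c^\infty(Q_{8r})$. The function $m=w^*(t,y)$ satisfies $\int m\cL\zeta=0$, because the terms containing an $x'$ derivative integrate to zero. For $r\le1$, Lemma \ref{lemdom}, \eqref{doub}, and \eqref{RH} therefore give
\begin{equation}\label{zRH}
(z)_{q,Q_r}\le N(z)_{2,Q_{3r}}.
\end{equation}
Now let $r>1$ and $Z_0\in Q_r$. By \eqref{zRH} on $Q_1(Z_0)$ and the dual form of (A),
\[
(z)_{q,Q_1(Z_0)}\le N\|e^{-\varepsilon|Z-Z_0|}F\|_{L_2}\le N\sup_{R\ge r}(F)_{2,Q_R}.
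\]
The last step follows by summing over the sets $Q_{2^{j+1}r}\setminus Q_{2^jr}$, $j\ge3$. Covering $Q_r$ by unit cylinders, we obtain \eqref{shen} for all $r$. Thus $\cT$ is bounded on $L_{p'}$, and \eqref{R1} follows by duality.

\emph{Case 2: $2<p<p_+$.} By (B), the operators $R_1$ and $D^2_{x'}R_1$ satisfy \eqref{shen} with $q=\infty$. This holds for every radius, since the zeroth-order term has the favorable sign. Hence $u=R_1f$ satisfies
\begin{equation}\label{tang}
\|u\|_{L_p}+\|D^2_{x'}u\|_{L_p}\le N\|f\|_{L_p}.
\end{equation}

Let $d=1$. Case 1 with time reversed shows that $S^-_1$ is bounded on $L_{p'}$. By (C), $S^+_1$ is bounded on $L_p$. Together with \eqref{tang} and the equation, this proves \eqref{R1}.

Let $d\ge2$. By density we may take $f\in C_c^\infty$. Move all terms with an $x'$ derivative to the right-hand side, and apply the one-dimensional result for a.e. $x'$. For $2\le q\le p$ this gives
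\begin{equation}\label{normal}
\|u\|_{L_q}+\|u_t\|_{L_q}+\|u_{yy}\|_{L_q}\le N\|f\|_{L_q}+N\|DD_{x'}u\|_{L_q}.
\end{equation}
The same holds for each $D^k_{x'}u=R_1D^k_{x'}f$. All these functions lie in $W^{1,2}_2$. If they all lie in $W^{1,2}_q$, then by Sobolev embedding and \eqref{normal} they all lie in $W^{1,2}_{q_1}$, whenever $q\le q_1\le p$ and $1/q-1/q_1<1/(d+2)$. After finitely many steps we get $u\in W^{1,2}_p$. Finally,
\[
\|D_yD_{x'}u\|_{L_p}\le\varepsilon\|u_{yy}\|_{L_p}+N\varepsilon^{-1}\|D^2_{x'}u\|_{L_p}\quad\text{for all }\varepsilon>0,
\]
so \eqref{tang} and \eqref{normal} imply \eqref{R1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, $(b)\Rightarrow(a)$]
Write $u=x_d^{-\theta/p}v(t,x',\log x_d)$, and transform $f$ in the same way. This maps $\bL_{p,\theta}$ isometrically onto $L_p(\bR^{d+1})$. Put $\bar a_{ij}(t,y)=a_{ij}(t,e^y)$, $X_i=e^yD_i$ for $i<d$, and $X_d=D_y$. Equation \eqref{eq2} becomes $(\cM+\lambda)v=f$, where
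\begin{equation}\label{M}
\cM=\partial_t-\bar a_{ij}X_iX_j+\tilde b_iX_i+\tilde c
\end{equation}
with bounded $\tilde b_i$ and $\tilde c$. For $\lambda\ge1$, the left side of \eqref{mainB} is comparable to
\[
[v]_\lambda=\|v_t\|_{L_p}+\|X^2v\|_{L_p}+\sqrt\lambda\|Xv\|_{L_p}+\lambda\|v\|_{L_p}.
\]

For $k\in\mathbb Z$, let $\cL_k=\partial_t-\sum_{i,j}\bar a_{ij}h_ih_jD_{ij}$. Here $h_d=1$, and for $i<d$ the function $h_i$ is $e^y$ truncated to take values in $[e^{k-1},e^{k+1}]$. On the strip $|y-k|<1$, the difference $\cM-\cL_k$ is a combination of the $X_i$ and the identity with bounded coefficients. After the dilation $x'\mapsto e^{-k}x'$, Lemma \ref{lemflat} applies to $\cL_k$ with a constant independent of $k$.

Choose $\zeta\in C_c^\infty((-1,1))$ such that $\zeta_k=\zeta(y-k)$ satisfy $\sum_k\zeta_k^2=1$. Apply \eqref{flat} to $\zeta_kv$ and sum the $p$th powers to get
\[
[v]_\lambda\le N\|(\cM+\lambda)v\|_{L_p}+N\lambda^{-1/2}[v]_\lambda.
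\]
For large $\lambda$ this gives \eqref{mainB} and uniqueness. For existence, put
\[
Pf=\sum_k\zeta_k(\cL_k+\lambda)^{-1}(\zeta_kf).
\]
The same estimates give $[Pf]_\lambda\le N\|f\|_{L_p}$ and $\|(\cM+\lambda)Pf-f\|_{L_p}\le N\lambda^{-1/2}\|f\|_{L_p}$. Thus $(\cM+\lambda)P$ is invertible on $L_p$ for large $\lambda$, and $\cM+\lambda$ is onto.
\end{proof}

The converse implication is proved in Section \ref{sec5}.

\section{Elliptic equations}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmC}]
$(i)$ Choose a product $\cQ=\cO'\times\cO\Subset\Omega'\times\Omega$ of smooth domains containing the support of $u$. Expanding in products of Dirichlet eigenfunctions of $\Delta_y$ and $\cA$, we see that the form
\[
(v,z)\mapsto\int_\cQ\Delta_yv\,\cA z\,\varrho\,dx\,dy
\]
is symmetric and nonnegative on $\cW$. The expansion also shows that $\|\Delta_yv\|_{L_2}+\|\cA v\|_{L_2}$ is equivalent to the norm of $\cW$. Nonnegativity gives
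\[
\|\Delta_yv\|_{L_2(\mu)}^2+\|a\cA v\|_{L_2(\mu)}^2\le\|\sL v\|_{L_2(\mu)}^2,
\]
so $\sL:\cW\to L_2$ is invertible by the method of continuity. Symmetry shows that $\cT=-\Delta_y\sL^{-1}$ is self-adjoint in $L_2(\mu)$. Lemma \ref{lemE} and duality now give \eqref{end0} and \eqref{end1} for $\cT$. We interpolate as in Step 4 of the proof of Theorem \ref{thmA}.

$(ii)$ The case $d=1$ is trivial. Choose a smooth convex domain $\cQ\Subset\Omega$ containing the support of $u$, and put $\cD v=A^{1/2}D^2v\,A^{1/2}$. We verify \eqref{L2} for smooth $v\in\cW$.

Suppose that $A=(D^2U)^{-1}$, and let $I(\varepsilon)=\int_\cQ\det(D^2U+\varepsilon D^2v)\,dx$. Expanding the determinant,
\[
I''(0)=\int_\cQ\big((\sL v)^2-|\cD v|^2\big)\,d\mu.
\]
On $\partial\cQ$, let $n$ be the outer normal, $\Pi\ge0$ the second fundamental form, and $H>0$ the restriction of $D^2U$ to the tangent space. There $Dv=v_nn$, and the tangential part of $D^2v$ is $v_n\Pi$. The cofactor matrix of a Hessian is divergence free, so
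\[
I'(\varepsilon)=\int_{\partial\cQ}v_n\det(H+\varepsilon v_n\Pi)\,dS,\qquad I''(0)=\int_{\partial\cQ}v_n^2\operatorname{tr}(H^{-1}\Pi)\det H\,dS\ge0.
\]
This is \eqref{L2}. The operator $\sL:\cW\to L_2$ is invertible because its coefficients are smooth. The divergence free property also gives $\int\sL\zeta\,d\mu=0$, so $\psi=1$ is an adjoint supersolution.

If $d=2$, then for every $A$,
\[
\big((\sL v)^2-|\cD v|^2\big)\,d\mu=2\det D^2v\,dx.
\]
The integral is nonnegative by the case $U=|x|^2/2$. Thus \eqref{L2} holds for all the matrices $(1-\tau)\mathrm{Id}+\tau A$, $\tau\in[0,1]$, and $\sL$ is invertible by the method of continuity. In both cases \eqref{mainC} follows from Lemma \ref{lemE}.
\end{proof}

\section{Optimality of the weights and of the exponents}\label{sec5}

\subsection{The range of $s$ in Theorem \ref{thmA}}
Fix $p\in(1,\infty)$ and $s\notin[(2-p)_+,1)$. We show that \eqref{mainA} cannot hold with a constant depending only on $p$ and $s$, even for $d=1$ and $\cA=D_{xx}$. Let $0\ne\chi\in C_c^\infty((0,1))$, and let $R$ be large.

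Suppose that $s\ge1$. Take $\Omega=(0,\infty)$, $a=x^2$, $\phi=1$, and the concave function $\psi=x^{1/s}$. In the variable $y=\log x$, we have $W\,d\mu=dy\,dt$ and $f=u_t+u_y-u_{yy}$. For $T=R^2$ and
\[
u=\chi(t/R^2)\,\chi((y-t)/R),
\]
the norm of $u_t$ is of order $R^{3/p-1}$, while that of $f$ is $O(R^{3/p-2})$.

Suppose that $s<(2-p)_+$. Take $\Omega=\bR$ and $a=1$. If $s<0$, let $\phi=1$ and $\psi=e^{pt/s}$. Otherwise $s<2-p$, and we let $\psi=1$ and $\phi=e^{pt/(2-p-s)}$. These are adjoint supersolutions, and $W=e^{pt}$ in both cases. For $T=R$ and
\[
u=e^{-t}\sin x\ \chi(t/R)\,\chi(x/R),
\]
the norm of $u_t$ is of order $R^{2/p}$, while that of $f$ is $O(R^{2/p-1})$.

\subsection{The range of $p$ in Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}, $(a)\Rightarrow(b)$]
We may assume that $p\ne2$. We use the notation of \eqref{M}. Fix $v\in C_c^\infty(\bR^2)$ and $0\ne\chi\in C_c^\infty(\bR^{d-1})$. If $d=1$, the factor $\chi$ is omitted below.

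Let $p<2$. Apply \eqref{mainB}, in its transformed form, to $v(t,y)\chi(x'/R)$. Divide by $R^{(d-1)/p}$ and let $R\to\infty$. The terms with $x'$ derivatives disappear, and the lower-order terms can be absorbed if $\lambda$ is large. Hence, for a fixed large $\lambda$,
\begin{equation}\label{nec1}
\|v_{yy}\|_{L_p}\le N\|(\cP^++\lambda)v\|_{L_p}.
\end{equation}

Let $p>2$. Let $\chi_R$ be the multiple of $\chi(x'/R)$ with $L_{p'}$ norm one, and put $z=\chi_Rv_{yy}$. Choose $f$ with $\|f\|_{L_p}=1$ and $\int zf=\|v_{yy}\|_{L_{p'}}$. By $(a)$, there is $u$ with $(\cM+\lambda)u=f$ and $[u]_\lambda\le N$. Up to terms of order at most one in the $X_i$, the difference $\cM-\cP^+$ consists of terms $\bar a_{ij}X_iX_j$ with $i<d$. In these we move $X_i$ onto $\chi_R$ by integration by parts. Using \eqref{sym} for a.e. $x'$, we find
\[
\|v_{yy}\|_{L_{p'}}=\int z(\cM+\lambda)u\le\int\chi_Ru_{yy}(\cP^-+\lambda)v+N\lambda^{-1/2}\|v_{yy}\|_{L_{p'}}+\frac{N(v)}R.
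\]
Apply H\"older's inequality and let $R\to\infty$. For a fixed large $\lambda$, we obtain
\begin{equation}\label{nec2}
\|v_{yy}\|_{L_{p'}}\le N\|(\cP^-+\lambda)v\|_{L_{p'}}.
\end{equation}

We claim that \eqref{nec2} implies $p<q(w)$. By density it holds for all $v\in W^{1,2}_{p'}$. For $h\in C_c^\infty$, the $W^{1,2}_2$ solution of $(\cP^-+\lambda)v=h$ belongs to $W^{1,2}_{p'}$, by (A), H\"older's inequality, and $p'<2$. Thus $S^-_\lambda$ is bounded on $L_{p'}$. By (C), $S^+_\lambda$ is bounded on $L_p$.

Let $r\le1$, and take $U$ from Lemma \ref{lemU}. Let $\zeta\in C_c^\infty(Q_{2r})$ be a standard cutoff equal to one on $Q_r$. Since $\cP^+U=0$, the function $f=(\cP^++\lambda)(\zeta U)$ is supported in $Q_{2r}$ and bounded by $N(w)_{1,Q_{4r}}$. On $Q_r$ we have $S^+_\lambda f=w$. Therefore, by \eqref{doub},
\[
(w)_{p,Q_r}\le N(w)_{1,Q_{4r}}\le N(w)_{1,Q_r}.
\]
So \eqref{RH} holds with $q=p$, and $p<q(w)=p_+$.

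With time reversed, the same argument shows that \eqref{nec1} implies $p'<q(w^*)$, that is, $p>p_-$. Since $p_-<2<p_+$, $(b)$ holds in both cases.
\end{proof}

\section{Application: coefficients with interior zeros}\label{sec6}

The constant in Theorem \ref{thmA} does not depend on the lower bound of $a$, so the coefficient can be allowed to vanish. The next result covers every nonnegative, locally bounded $a$ with bounded second spatial derivatives, a standard class of diffusions for degenerate viscous Hamilton--Jacobi equations. No regularity in $t$ is needed, and no condition is imposed on the zero set. For $a=a(t)$ the estimate is known from \cite{KiKi}.

\begin{theorem}
Let $1<p<\infty$ and $K\ge0$. Let $a\ge0$ be measurable and bounded on bounded subsets of $(0,T)\times\bR^d$, and suppose that $\Delta a\le K$ in the sense of distributions. Then for $u\in C_c^\infty((0,T]\times\bR^d)$ and $f=u_t-a\Delta u$,
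\[
\int_0^T\!\!\int_{\bR^d}a|\Delta u|^p\,dx\,dt\le N(p)\,e^{|p-2|KT}\int_0^T\!\!\int_{\bR^d}a^{1-p}|f|^p\,dx\,dt.
\]
Where $a=0$, the last integrand is understood to be $0$ if $f=0$ and $\infty$ otherwise.
\end{theorem}

\begin{proof}
Put $a_\varepsilon=a+\varepsilon$. Since $K-\Delta a\ge0$, the functions $\psi=a_\varepsilon e^{-Kt}$ and $\phi=a_\varepsilon e^{Kt}$ are adjoint supersolutions for the coefficient $a_\varepsilon$. With $s=(2-p)_+$, we have
\[
W\,d\mu=a_\varepsilon^{1-p}e^{-|p-2|Kt}\,dx\,dt.
\]
Theorem \ref{thmA} and Remark \ref{remA} $(i)$ give
\begin{align*}
e^{-|p-2|KT}\int a_\varepsilon|\Delta u|^p&\le N\int a_\varepsilon^{1-p}|f-\varepsilon\Delta u|^p\\
&\le N\int a^{1-p}|f|^p+N\varepsilon\int|\Delta u|^p.
\end{align*}
It remains to let $\varepsilon\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIS} K. Astala, T. Iwaniec, and E. Saksman, \emph{Beltrami operators in the plane}, Duke Math. J. 107 (2001).

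\bibitem{AM} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I}, Adv. Math. 212 (2007).

\bibitem{Ba} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. 22 (1984).

\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).

\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes, and K. Fellner, \emph{Improved duality estimates and applications to reaction-diffusion equations}, Comm. Partial Differential Equations 39 (2014).

\bibitem{DL} H. Dong and Z. Li, \emph{On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle}, arXiv:2609.25568.

\bibitem{DPT} H. Dong, T. Phan, and H. V. Tran, \emph{Nondivergence form degenerate linear parabolic equations on the upper half space}, J. Funct. Anal. 286 (2024).

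\bibitem{DR} H. Dong and J. Ryu, \emph{On nondivergence form linear parabolic and elliptic equations with degenerate coefficients}, arXiv preprint, September 2025.

\bibitem{E} L. Escauriaza, \emph{Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form}, Comm. Partial Differential Equations 25 (2000).

\bibitem{FS} E. B. Fabes and M. V. Safonov, \emph{Behavior near the boundary of positive solutions of second order parabolic equations}, J. Fourier Anal. Appl. 3 (1997).

\bibitem{FP} J. Fang and T. Phan, \emph{On $W^{2,\varepsilon}$-estimates for a class of singular-degenerate parabolic equations}, arXiv:2601.04324.

\bibitem{GN} C. E. Guti\'errez and T. Nguyen, \emph{Interior second derivative estimates for solutions to the linearized Monge--Amp\`ere equation}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{KK} D. Kim and N. V. Krylov, \emph{Parabolic equations with measurable coefficients}, Potential Anal. 26 (2007).

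\bibitem{KiKi} I. Kim and K.-H. Kim, \emph{On the second order derivative estimates for degenerate parabolic equations}, J. Differential Equations 265 (2018).

\bibitem{K16} N. V. Krylov, \emph{On parabolic equations in one space dimension}, Comm. Partial Differential Equations 41 (2016).

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981).

\bibitem{La} D. Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. 72 (1987).

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{OSS} Y. Ouyang, D. Spector, and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform}, preprint, 2026.

\bibitem{PS} M. Pierre and D. Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. 28 (1997).

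\bibitem{Se} J. Seo, \emph{Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality}, preprint, 2023.

\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005).

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958).

\end{thebibliography}

\end{document}
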